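\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\ppw}{ppw}
\DeclareMathOperator{\arb}{arb}
\newcommand{\bR}{\mathbb{R}}

\title{Decompositions of Complete Graphs and the Minimum Nordhaus--Gaddum Product for Tree-width and Colin de Verdi\`ere Type Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hogben, Lin and Young asked how small $\beta(G_1)\cdots\beta(G_r)$ can be when the edges of $K_n$ are divided among $r$ non-empty graphs. Here $\beta$ is tree-width or one of three variants, one of the Colin de Verdi\`ere type parameters $\mu,\nu,\xi$, or the Hadwiger number. We determine this minimum asymptotically for all eight parameters and every $r$, and exactly for four of them when $n\ge16r$. For $\xi$ it is $n-2r+1$. For tree-width it is $n-(2+\sqrt2)r+O(1)$, as a consequence of a sharp lower bound on the tree-width of the complement of a graph of given arboricity. We also show that the minimum sum of the tree-widths is $(\frac12+\Theta(\frac1r))n$ for large $n$.
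\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $|G|=n$ vertices, $e(G)$ edges and complement $G^c$. We call $G$ \emph{non-empty} if it has an edge. Write $S(G)$ for the real symmetric $n\times n$ matrices whose nonzero off-diagonal entries sit exactly on the edges of $G$. A matrix $A\in S(G)$ has the \emph{Strong Arnold Property} (SAP) if $Y=0$ is the only symmetric matrix supported on the edges of $G^c$ with $AY=0$. The largest nullity of a matrix in $S(G)$ with the SAP is denoted $\xi(G)$ \cite{BFH}. Allowing only positive semidefinite matrices gives $\nu(G)$ \cite{CdV98}. Allowing only matrices with nonpositive off-diagonal entries and exactly one negative eigenvalue gives $\mu(G)$ \cite{CdV90}.

These parameters are usually studied together with five combinatorial ones. Two are the tree-width $\tw(G)$ and the path-width $\pw(G)$. The \emph{largeur d'arborescence} $\la(G)$ is the least $t$ for which $G$ is a minor of the Cartesian product of $K_t$ and a tree. The \emph{proper path-width} $\ppw(G)$ is the least $t$ for which $G$ is a subgraph of a linear $t$-tree, that is, of $K_{t+1}$ or of a $t$-tree with exactly two vertices of degree $t$. The \emph{Hadwiger number} $\eta(G)$ is the order of a largest complete minor. All eight parameters are minor monotone, and for non-empty graphs
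\begin{equation}\label{eq:chain}
\tw\le\la\le\pw\le\ppw\le\pw+1,\qquad \nu\le\la,\qquad 1\le\eta-1\le\mu,\nu\le\xi\le\ppw;
\end{equation}
see \cite{BBF}. A non-empty forest has $\la=1$, and a non-empty linear forest (disjoint union of paths) has $\ppw=1$. A graph with $\mu\le1$ is a linear forest \cite{CdV90}.

An \emph{$r$-decomposition} of $K_n$ is a list $G_1,\dots,G_r$ of spanning subgraphs whose edge sets partition that of $K_n$. For a parameter $\beta$ and $r\ge2$, put
\[
\Pi_\beta(r,n)=\min\prod_{i=1}^r\beta(G_i),\qquad \Sigma_\beta(r,n)=\min\sum_{i=1}^r\beta(G_i).
\]
The first minimum is over $r$-decompositions into non-empty graphs, and the second is over all $r$-decompositions. Our main goal is to determine $\Pi_\beta(r,n)$.

The case $r=2$ is the classical Nordhaus--Gaddum setting, surveyed for these parameters in \cite{Hog}. Joret and Wood \cite{JW} proved $\tw(G)+\tw(G^c)\ge n-2$, which leads to $\Pi_{\tw}(2,n)=n-3$. The same sum inequality for $\nu$ is the strong form of the graph complement conjecture (see \cite{BFGL}). Kostochka \cite{Kos89} showed that $\Pi_\eta(2,n)=\frac32n+O(1)$.

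The problem for general $r$ was introduced by Hogben, Lin and Young \cite{HLY}. They showed that $\Pi_\beta(r,n)$ grows linearly in $n$ and is at most $n-2r+1$ for the seven parameters other than $\eta$. Their upper and lower bounds differ by a constant factor. This factor is about $2$ for the width parameters when $r\ge3$, and it is exponential in $r$ for $\mu,\nu,\xi$ and $\eta$.

We close all of these constant-factor gaps. For a positive integer $k$, let
\[
h(k)=\left\lfloor\frac{4k-1+\sqrt{8k^2-8k+1}}2\right\rfloor=(2+\sqrt2)k+O(1).
\]
Its first values are $2,5,9,12,15$. Our results on products are collected in Table~\ref{tab:results}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc}\hline
$\beta$ & $\Pi_\beta(r,n)$ & proved in\\ \hline
$\tw,\ \la$ & $n-1-h(r-1)$ & Theorem~\ref{thm:tw}\\
$\xi,\ \ppw$ & $n-2r+1$ & Theorem~\ref{thm:xi}\\
$\nu,\ \pw$ & $n-\Theta(r)$ & Corollary~\ref{cor:nu}\\
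$\eta$ & $2^{r-3}\,\frac{2r-1}{r-1}\,n+O(n^{2/3})$ & Theorem~\ref{thm:eta}\\
$\mu$ & $n-O(\log n)$ & Theorem~\ref{thm:mu}\\ \hline
\end{tabular}
\caption{The first three rows hold whenever $n\ge16r$. In the last two, $r$ is fixed and $n\to\infty$.}\label{tab:results}
\end{table}

In each case, a decomposition with small product consists of one very dense graph and $r-1$ forests, so we need to know how much a parameter can drop when forests are removed from $K_n$. Section~\ref{sec:tw} answers this exactly for tree-width (Theorem~\ref{thm:arb}). In Section~\ref{sec:nu} we treat $\nu$ and $\xi$, using theorems of Hall \cite{Hall} and Mitchell \cite{Mit}. Section~\ref{sec:mu} deals with $\eta$ and $\mu$. In Section~\ref{sec:sum} the extremal graphs of Section~\ref{sec:tw} are used to construct decompositions with small sum, and Section~\ref{sec:lim} records what is left undetermined.

\section{Tree-width and half graphs}\label{sec:tw}

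The \emph{arboricity} $\arb(G)$ is the least number of forests that partition the edges of $G$. The \emph{degeneracy} $l(G)$ is the largest minimum degree of a subgraph. The vertices can be ordered so that each has at most $l(G)$ earlier neighbours, and therefore $\arb(G)\le l(G)\le\tw(G)$. In the other direction, if $\arb(G)\le k$ with $k\ge1$, then every subgraph has average degree less than $2k$, so $l(G)\le2k-1$.

\begin{theorem}[Nash-Williams \cite{NW}]\label{thm:NW}
A graph has arboricity at most $k$ if and only if $e(F)\le k(|F|-1)$ for each subgraph $F$ with at least one vertex.
\end{theorem}

Put
\[
g(m,k)=\binom{m+1}2-2km+k^2 .
\]
Since $g(2k,k)=k-k^2\le0$, the quadratic formula shows that $h(k)$ is the largest integer $m$ with $g(m,k)\le0$, and that $h(k)\ge2k$. Also $h(k)<4k$. The numbers $\sqrt{8k^2\pm8k+1}$ are at least $2k\pm1$, and their squares differ by $16k$, so they differ by at most $4$. Hence
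\begin{equation}\label{eq:step}
h(k+1)\le h(k)+4 .
\end{equation}

The \emph{half graph} $H_m$ has vertices $a_1,\dots,a_m,b_1,\dots,b_m$ and edges $a_ib_j$ for $i+j\le m+1$. The path power $P_n^t$ has vertices $1,\dots,n$, with $i,j$ adjacent when $0<|i-j|\le t$. It is a linear $t$-tree for $1\le t<n$. Taking $a_i=i$ and $b_j=n+1-j$ shows that
\begin{equation}\label{eq:half}
(P_n^{\,n-m-1})^c\text{ consists of $H_m$ and $n-2m$ isolated vertices}\qquad(n\ge2m).
\end{equation}

\begin{lemma}\label{lem:half}
If $m\le h(k)$, then $\arb(H_m)\le k$.
\end{lemma}

\begin{proof}
We may assume $m=h(k)$, so $m\ge2k$. Let $F$ be a subgraph with $x$ of the vertices $a_i$ and $y$ of the vertices $b_j$. We verify the condition of Theorem~\ref{thm:NW}. It is trivial if $xy=0$. If $1\le\min\{x,y\}\le k$, then $e(F)\le xy\le k(x+y-1)$.

Suppose $x,y>k$. Neighbourhoods on each side are nested, so we may assume that $F$ is induced by $a_1,\dots,a_x,b_1,\dots,b_y$. Vertices of index greater than $m-k$ have degree at most $k$, so deleting them does not decrease $e(F)-k|F|$. All vertices of index at most $k$ remain. Each missing vertex of index at most $m-k$ is adjacent to $k$ of these, so adding it does not decrease $e(F)-k|F|$ either.

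We are left with the subgraph induced by all vertices of index at most $m-k$. The $2k$ omitted vertices are pairwise non-adjacent, and their degrees sum to $k(k+1)$. Thus
\[
e(F)-k(|F|-1)\le\binom{m+1}2-k(k+1)-k(2m-2k-1)=g(m,k)\le0 .\qedhere
\]
\end{proof}

We next show that no graph of arboricity $k$ has a complement of smaller tree-width than the half graph does.

\begin{theorem}\label{thm:arb}
Let $k\ge1$. If $G$ has $n$ vertices and $\arb(G^c)\le k$, then
\[
\tw(G)\ge n-1-h(k).
\]
The bound is attained for every $n\ge2h(k)$.
\end{theorem}

\begin{proof}
Sharpness follows from \eqref{eq:half} and Lemma~\ref{lem:half}. For the bound, let $m=h(k)+1\ge2k+1$ and $t=n-m-1$, and suppose $\tw(G)\le t$. Then $G$ is a spanning subgraph of a $t$-tree. So it has a tree decomposition $(B_x)_{x\in T}$ with $n-t=m+1$ nodes, in which all bags have $t+1$ vertices and adjacent bags share $t$ vertices.

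Root $T$ at a centroid $\rho$. Each \emph{branch}, meaning each component of $T-\rho$, then has at most $(m+1)/2$ nodes. For a node $x\ne\rho$ with parent $p$, write
\[
B_x\setminus B_p=\{v_x\},\qquad B_p\setminus B_x=\{w_x\}.
\]
Let $T_x$ be the subtree rooted at $x$, and let $s_x=|T_x|$. The $m$ vertices $v_x$ are exactly the vertices outside $B_\rho$.

We claim that
\begin{equation}\label{eq:small}
|\{x\ne\rho: s_x\le j\}|\ge2j\qquad(0\le j\le k-1).
\end{equation}
A branch with $b$ nodes contains at least $\min\{b,j\}$ nodes with $s_x\le j$. This is clear if $b\le j$. If $b>j$, take a lowest node $y$ of the branch with $s_y>j$ and use its proper descendants. Now if every branch has at most $j$ nodes, all $m$ non-root nodes are counted. Otherwise a largest branch contributes at least $j$. The other branches have at least $(m-1)/2\ge j$ nodes in total, so together they contribute at least $j$ as well. This proves \eqref{eq:small}, and it follows that
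\begin{equation}\label{eq:summin}
\sum_{x\ne\rho}\min\{k,s_x\}=\sum_{j=0}^{k-1}|\{x\ne\rho:s_x>j\}|\le km-k(k-1).
\end{equation}

Let $F_0$ be the spanning subgraph of $G^c$ formed by the pairs that lie in no common bag. Start with $B_\rho$ and add the vertices $v_x$ one at a time, parents before children. The $i$th new vertex has $t+i$ predecessors and shares a bag with exactly $t$ of them. Hence $e(F_0)=\binom{m+1}2$.

The set $B_\rho$ is independent in $F_0$. A vertex $c\in B_\rho$ is adjacent to $v_y$ in $F_0$ exactly when $c\notin B_y$. This happens exactly when $y\in T_x$ for some $x$ with $w_x=c$. These subtrees are disjoint, so
\[
\deg_{F_0}(c)=\sum_{x:\,w_x=c}s_x .
\]
Obtain $F$ from $F_0$ by deleting every $c\in B_\rho$ of degree at most $k$. The function $z\mapsto\min\{k,z\}$ is subadditive on $z\ge0$, so \eqref{eq:summin} gives
\begin{align*}
e(F)-k(|F|-1)&=\binom{m+1}2-km+k-\sum_{c\in B_\rho}\min\{k,\deg_{F_0}(c)\}\\
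&\ge\binom{m+1}2-km+k-\sum_{x\ne\rho}\min\{k,s_x\}\ \ge\ g(m,k)>0 .
\end{align*}
This contradicts $\arb(G^c)\le k$.
\end{proof}

The following observation lets us pass from bounds of this kind to products.

\begin{lemma}\label{lem:reduce}
Let $n\ge16r$, and let $G_1,\dots,G_r$ be an $r$-decomposition of $K_n$. Suppose $d_1\le\dots\le d_r$ are positive integers with $l(G_i)\le d_i$, and put $z=\sum_{i<r}(d_i-1)$. Then
\[
\arb(G_r^c)\le r-1+z,\qquad d_r\ge8,\qquad d_1\cdots d_r\ge(1+z)d_r .
\]
\end{lemma}

\begin{proof}
Each $G_i$ is a union of $d_i$ forests. This gives the first inequality. It also gives $\binom n2\le rd_r(n-1)$, and hence the second. For the third, expand $\prod_{i<r}(1+(d_i-1))$.
\end{proof}

\begin{theorem}\label{thm:tw}
If $r\ge2$ and $n\ge16r$, then
\[
\Pi_{\tw}(r,n)=\Pi_{\la}(r,n)=n-1-h(r-1).
\]
\end{theorem}

\begin{proof}
Order the parts of a decomposition into non-empty graphs by tree-width, and apply Lemma~\ref{lem:reduce} with $d_i=\tw(G_i)$. By Theorem~\ref{thm:arb} and \eqref{eq:step}, we have $d_r\ge n-1-h(r-1)-4z$. Therefore
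\[
d_1\cdots d_r\ge d_r+8z\ge n-1-h(r-1).
\]

For the upper bound, let $m=h(r-1)$ and $G_r=P_n^{\,n-m-1}$, so that $\la(G_r)\le n-m-1$. By \eqref{eq:half} and Lemma~\ref{lem:half}, the graph $G_r^c$ splits into $r-1$ forests. It has at least $r-1$ edges, so these forests can be taken non-empty, and each then has $\la=1$. Since $\tw\le\la$, both equalities follow.
\end{proof}

\begin{example}
For $r=3$ we have $h(2)=5$. The graph $H_5$ is the union of the two trees with edge sets
\begin{gather*}
\{a_1b_1,a_1b_2,a_1b_3,a_1b_4,a_1b_5,a_2b_1,a_3b_2,a_4b_1,a_5b_1\},\\
\{a_2b_2,a_2b_3,a_2b_4,a_3b_1,a_3b_3,a_4b_2\}.
\end{gather*}
Together with $P_n^{\,n-6}$ they give the product $n-6$, whereas $n-2r+1=n-5$.
\end{example}

\section{The parameters $\nu$ and $\xi$}\label{sec:nu}

We need two lower bounds on $\nu$. The first is the Delta Theorem.

\begin{theorem}[Hall \cite{Hall}]\label{thm:hall}
If $G$ has minimum degree $\delta(G)$, then $\nu(G)\ge\delta(G)$.
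\end{theorem}

By minor monotonicity, $l(G)\le\nu(G)\le\xi(G)$, so Lemma~\ref{lem:reduce} applies to both parameters. The second bound is due to Mitchell \cite{Mit}, and we include its short proof. It uses the sequential construction of Lov\'asz, Saks and Schrijver \cite{LSS}. The argument for the SAP can also be found in \cite{Hall}.

\begin{lemma}\label{lem:mitchell}
If $G$ has $n$ vertices, then $\nu(G)\ge n-2l(G^c)-1$.
\end{lemma}

\begin{proof}
Let $l=l(G^c)$. Order the vertices so that the set $N_j$ of earlier non-neighbours of $j$ has size at most $l$. We choose $u_1,\dots,u_n\in\bR^{2l+1}$ in turn, keeping every set of at most $l+1$ of them linearly independent.

Let $E_j$ be the orthogonal complement of $\{u_i:i\in N_j\}$. It has dimension at least $l+1$, so it is not contained in the span of $l$ or fewer earlier vectors. If $i<j$ is a neighbour of $j$, then $u_i$ is outside the span of the vectors indexed by $N_j$, so $E_j\not\subseteq u_i^\perp$. Choose $u_j\in E_j$ outside all these finitely many subspaces.

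The Gram matrix $A$ of the $u_j$ is positive semidefinite, lies in $S(G)$, and has rank at most $2l+1$. Suppose $AY=0$, where $Y\ne0$ is symmetric and supported on the edges of $G^c$. If column $j$ is the last nonzero column of $Y$, then it is supported on $N_j$. This gives a linear dependence among $\{u_i:i\in N_j\}$, a contradiction. So $A$ has the SAP.
\end{proof}

In the setting of Lemma~\ref{lem:reduce} we have $l(G_r^c)\le2(r-1+z)-1$, and so
\begin{equation}\label{eq:nu}
\nu(G_r)\ge n-4r+5-4z .
\end{equation}

\begin{theorem}\label{thm:xi}
If $r\ge2$ and $n\ge16r$, then
\[
\Pi_\xi(r,n)=\Pi_{\ppw}(r,n)=n-2r+1 .
\]
\end{theorem}

\begin{proof}
The upper bound is from \cite{HLY}. Decompose $K_{2r}$ into $r$ Hamiltonian paths, and take $r-1$ of them as $G_1,\dots,G_{r-1}$. The remaining graph is the join of a path on $2r$ vertices with $K_{n-2r}$, which is a linear $(n-2r+1)$-tree. Thus $\Pi_{\ppw}(r,n)\le n-2r+1$.

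Since $\xi\le\ppw$, it remains to bound $\Pi_\xi$ from below. Order the parts by $d_i=\xi(G_i)$ and apply Lemma~\ref{lem:reduce}. If $z=0$, then $G_1,\dots,G_{r-1}$ are linear forests. Hence $\delta(G_r)\ge n-1-2(r-1)$, and Theorem~\ref{thm:hall} gives $d_r\ge n-2r+1$. If $z\ge1$, then \eqref{eq:nu} gives
\[
d_1\cdots d_r\ge2d_r+8(z-1)\ge2n-8r+2>n .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nu}
If $r\ge2$ and $n\ge16r$, then
\[
n-4r+5\le\Pi_\nu(r,n)\le n-1-h(r-1)\le\Pi_{\pw}(r,n)\le n-2r+1 .
\]
\end{corollary}

\begin{proof}
With $d_i=\nu(G_i)$, Lemma~\ref{lem:reduce} and \eqref{eq:nu} give $d_1\cdots d_r\ge d_r+8z\ge n-4r+5$. The other inequalities follow from $\nu\le\la\le\pw\le\ppw$ and Theorems~\ref{thm:tw} and~\ref{thm:xi}.
\end{proof}

\begin{remark}
For $r=2$ all five quantities equal $n-3$. In this case the lower bound follows directly from the results of Hall and Mitchell, for every $n$. If $a=\nu(G)\le b=\nu(G^c)$, they give $b\ge n-2a-1$, and hence $ab\ge b+2(a-1)\ge n-3$. This is the product bound that the graph complement conjecture for $\nu$ predicts.
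\end{remark}

\section{The parameters $\eta$ and $\mu$}\label{sec:mu}

Throughout this section $r$ is fixed, $n$ is sufficiently large, and implied constants may depend on $r$.

\subsection{Complete minors}

By a theorem of Kostochka \cite{Kos84} and Thomason \cite{Tho}, there is an absolute constant $c$ such that every graph on $n\ge2$ vertices satisfies
\begin{equation}\label{eq:KT}
l(G)\le c\,\eta(G)\sqrt{\log n}.
\end{equation}

\begin{lemma}\label{lem:minor}
If $G$ has $n$ vertices and $\arb(G^c)\le k$ for a positive integer $k$, then
\[
\eta(G)\ge\Bigl(\frac12+\frac1{4k}\Bigr)n-3(kn)^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $D=(kn)^{1/3}$. At most $2kn/D=2D^2$ vertices have degree greater than $D$ in $G^c$. Let $X$ be the subgraph of $G^c$ induced by the other vertices. Since $l(X)\le2k-1$, the graph $X$ is $2k$-colourable, so it has an independent set $I$ with $|I|\ge|X|/(2k)$.

Outside $I$, choose a maximal family of disjoint pairs of vertices at distance at least $3$ in $X$. The unpaired vertices outside $I$ are pairwise within distance $2$, so there are at most $1+D^2\le2D^2$ of them. Each chosen pair is an edge of $G$, and every other vertex of $X$ is adjacent in $G$ to at least one of its ends. The pairs and the vertices of $I$ are therefore the branch sets of a complete minor of $G$. Its order is at least
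\[
\frac{|X|+|I|}2-D^2\ge\Bigl(\frac12+\frac1{4k}\Bigr)(n-2D^2)-D^2\ge\Bigl(\frac12+\frac1{4k}\Bigr)n-3D^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dich}
Let $G_1,\dots,G_r$ be an $r$-decomposition of $K_n$ into non-empty graphs, with $\eta(G_1)\le\dots\le\eta(G_r)$. Then either
\[
\prod_{i=1}^r(\eta(G_i)-1)\ge n^{21/20}\qquad\text{or}\qquad\eta(G_r)\ge\frac n2+1 .
\]
\end{lemma}

\begin{proof}
Counting edges gives $\sum_il(G_i)\ge n/2$. So $\eta(G_r)\ge n/(2rc\sqrt{\log n})$ by \eqref{eq:KT}. If $\eta(G_{r-1})>n^{1/10}$, the first alternative follows.

Otherwise \eqref{eq:KT} gives $\arb(G_r^c)\le rc\,n^{1/10}\sqrt{\log n}\le\lfloor n^{1/8}\rfloor$. Lemma~\ref{lem:minor} then yields $\eta(G_r)\ge n/2+n^{7/8}/4-3n^{3/4}\ge n/2+1$.
\end{proof}

\begin{theorem}\label{thm:eta}
For every $r\ge2$,
\[
\Pi_\eta(r,n)=2^{r-3}\,\frac{2r-1}{r-1}\,n+O(n^{2/3}).
\]
\end{theorem}

\begin{proof}
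Let $k=r-1$ and $\gamma=\frac12+\frac1{4k}\le\frac34$. The main term is $2^k\gamma n$.

Order the parts as in Lemma~\ref{lem:dich}. For the lower bound we may assume $\eta(G_r)\ge n/2$. If $\eta(G_{r-1})\ge3$, the product is at least $3\cdot2^{k-1}\cdot n/2\ge2^k\gamma n$. Otherwise $G_1,\dots,G_k$ are forests, and Lemma~\ref{lem:minor} shows that the product is at least $2^k\gamma n-O(n^{2/3})$.

For the upper bound, divide the vertices into $\omega=\lceil n/(2k)\rceil$ groups, all of size $2k$ except possibly one smaller group. Each group spans a subgraph of $K_{2k}$, which is a union of $k$ paths. So the edges inside the groups split into $k$ non-empty forests. The remaining graph $G_r$ has clique number $\omega$. A complete minor of $G_r$ has at most $\omega$ branch sets of size one, so $\eta(G_r)\le(n+\omega)/2\le\gamma n+1$.
\end{proof}

\subsection{Complements of graphs of bounded degree}

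The matrices in the next proof have the form introduced by Kotlov, Lov\'asz and Vempala \cite{KLV}, who also considered complements of bounded degree. We give a direct construction.

\begin{lemma}\label{lem:mu}
For each positive integer $\Delta$ there is a constant $C$ such that $\mu(G)\ge n-C\log n$ whenever $G$ has $n$ vertices, $n$ is large, and $G^c$ has maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Distances are measured in $G^c$. Assign to each vertex $i$ a set $O_i$ of \emph{objects}, consisting of the edges of $G^c$ at $i$ and $\Delta+1$ further objects that belong to $i$ alone. Colour the objects so that distinct objects in $O_i\cup O_j$ have different colours whenever $i$ and $j$ are at distance at most $2$. A greedy colouring uses a number of colours depending only on $\Delta$.

Choose mutually orthogonal spaces of dimension $O_\Delta(\log n)$, one for each colour. Represent each object $o$ by a unit vector $y_o$ in the space of its colour, so that
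\[
|\langle y_o,y_{o'}\rangle|<\frac1{2\Delta+1}\qquad(o\ne o').
\]
There are $O_\Delta(n)$ objects, so normalised random sign vectors do this with positive probability, by Hoeffding's inequality. Put $u_i=\sum_{o\in O_i}y_o$, and define $A=(a_{ij})$ by $a_{ij}=\langle u_i,u_j\rangle-1$. Then $A$ has rank $O_\Delta(\log n)$ and at most one negative eigenvalue.

If $i$ and $j$ are at distance at most $2$, then $a_{ij}=|O_i\cap O_j|-1$. Thus $a_{ii}\ge\Delta$, while $a_{ij}=0$ at distance $1$ and $a_{ij}=-1$ at distance $2$. At greater distance, $\langle u_i,u_j\rangle$ has at most $2\Delta+1$ nonzero terms, each less than $1/(2\Delta+1)$, so $a_{ij}<0$. Hence $A\in S(G)$, with the required signs.

For large $n$ the graph $G$ is connected, so the least eigenvalue of $A$ is simple by the Perron--Frobenius theorem. As $A$ has nullity at least $2$, this eigenvalue is negative.

Finally, suppose $AY=0$ with $Y$ supported on the edges of $G^c$. Column $j$ of $Y$ is supported on the set $N$ of neighbours of $j$ in $G^c$. The principal submatrix of $A$ on $N$ has order at most $\Delta$, diagonal entries at least $\Delta$, and other entries in $\{0,-1\}$. It is strictly diagonally dominant, so column $j$ vanishes. Thus $A$ has the SAP.
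\end{proof}

\begin{theorem}\label{thm:mu}
For every $r\ge2$,
\[
n-O(\log n)\le\Pi_\mu(r,n)\le n-2r+1 .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:xi} and $\mu\le\xi$. For the lower bound, order the parts as in Lemma~\ref{lem:dich}. Since $\mu\ge\eta-1$, we may assume $\mu(G_r)\ge n/2$. If another part has $\mu\ge2$, the product is at least $n$. Otherwise the other parts are linear forests, and Lemma~\ref{lem:mu} applies to $G_r$ with $\Delta=2(r-1)$.
\end{proof}

\section{An application to sums}\label{sec:sum}

For the width parameters and $r\ge3$, Hogben, Lin and Young \cite{HLY} placed $\Sigma_\beta(r,n)/n$ asymptotically between $r-\sqrt{r^2-r}$ and $\frac34$. We show that the lower estimate gives the correct limit as $r$ grows. Our construction refines the usual decomposition of $K_{2q}$ into $q+1$ star forests \cite{AK}.

\begin{proposition}\label{prop:sum}
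If $H_m$ is a union of $j<r$ star forests, then
\[
\Sigma_{\pw}(r,n)\le\Bigl(\frac12+\frac j{2m(r-j)}\Bigr)n+O(r).
\]
\end{proposition}

\begin{proof}
Put $q=r-j$ and $s=\lceil n/(2q)\rceil$. Deleting vertices does not increase path-width, so we may work in $K_{2qs}$. Divide its vertices into classes $V_c$ of size $s$, indexed modulo $2q$.

For $1\le i\le q$, let $G_i$ consist of the following edges:
\begin{itemize}
\item all edges from $V_i$ to $V_{i+1}\cup\dots\cup V_{i+q-1}$;
\item all edges from $V_{i+q}$ to $V_{i+q+1}\cup\dots\cup V_{i+2q-1}$;
\item a copy of $P_{2s}^{\,s-1}$ whose first $s$ vertices form $V_i$ and whose last $s$ vertices form $V_{i+q}$.
\end{itemize}
Then $\pw(G_i)\le s$. Indeed, list first the bags $V_i\cup\{v\}$ for $v\in V_{i+1}\cup\dots\cup V_{i+q-1}$. Follow them by the sets of $s$ consecutive vertices of the path power, and then by the bags $V_{i+q}\cup\{v\}$ for the remaining vertices $v$.

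The graphs $G_1,\dots,G_q$ are edge-disjoint. By \eqref{eq:half}, the unused edges form $q$ vertex-disjoint copies of $H_s$. Let $t=\lceil s/m\rceil$. Replacing each index $x$ by $\lceil x/t\rceil$ defines a homomorphism $H_s\to H_m$, because $x+y\le mt+1$ implies $\lceil x/t\rceil+\lceil y/t\rceil\le m+1$. Its fibres have size at most $t$.

Take the $j$ star forests to be edge-disjoint, and pull them back to each copy of $H_s$. This divides the unused edges among $j$ graphs. In each of them, every component has a vertex cover of size at most $t$, so the path-width is at most $t$. The sum of all the path-widths is at most $qs+jt$, as required.
\end{proof}

\begin{theorem}\label{thm:sum}
Let $\beta\in\{\tw,\la,\pw,\ppw,\nu,\xi\}$. For every $r\ge2$,
\[
\frac12+\frac1{8r}\le\liminf_{n\to\infty}\frac{\Sigma_\beta(r,n)}n\le\limsup_{n\to\infty}\frac{\Sigma_\beta(r,n)}n\le\frac12+\frac1{2(r-1)} .
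\]
As $r\to\infty$, the upper bound can be replaced by $\frac12+\bigl(\frac{2-\sqrt2}4+o(1)\bigr)\frac1r$.
\end{theorem}

\begin{proof}
The lower bound is the edge count of \cite{HLY}; see \cite{BFGL} for its use with degeneracy when $r=2$. Each of the six parameters is at least the degeneracy, by \eqref{eq:chain} and Theorem~\ref{thm:hall}. Writing $l_i=l(G_i)$ and $x_i=l_i/(n-1)$, we have
\[
e(G_i)\le\frac{l_i(2n-l_i-1)}2\le\binom n2\bigl(1-(1-x_i)^2\bigr).
\]
Summing gives $\sum_i(1-x_i)^2\le r-1$. By the Cauchy--Schwarz inequality,
\[
\sum_ix_i\ge r-\sqrt{r^2-r}\ge\frac12+\frac1{8r}.
\]

For the upper bounds, $\beta\le\pw+1$, so Proposition~\ref{prop:sum} applies to $\beta$. The choice $m=j=1$ gives the first bound.

For the second, Lemma~\ref{lem:half} gives $\arb(H_m)\le(1-1/\sqrt2)m+O(1)$. Alon, McDiarmid and Reed \cite{AMR} proved that a graph $F$ of maximum degree $\Delta$ is a union of $\arb(F)+O(\log\Delta)$ star forests. We may therefore take $m=\lfloor\sqrt r\rfloor$ and $j\le(1-1/\sqrt2)m+O(\log m)$.
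\end{proof}

\section{Limitations}\label{sec:lim}

Our results give the leading term of $\Pi_\beta(r,n)$ for all eight parameters. They do not give the exact value for $\nu$ or $\pw$ when $r\ge3$, nor the size of the error terms for $\mu$ and $\eta$. If Theorem~\ref{thm:arb} holds with $\nu$ in place of $\tw$, then the proof of Theorem~\ref{thm:tw} gives $\Pi_\nu(r,n)=n-1-h(r-1)$. Lemma~\ref{lem:mitchell} proves this analogue for $k=1$, and we do not know whether it holds for larger $k$.

For sums, Theorem~\ref{thm:sum} identifies the limit $\frac12$ and places the coefficient of $1/r$ between $0.125$ and $0.147$ for large $r$. It does not determine the constant for any fixed $r\ge3$, and it does not settle the graph complement conjecture.

\end{document}
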